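# A short proof of the Larsen–Shalev theorem on the Hausdorff dimension of word fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen and Shalev proved that, in a residually finite group with infinitely many non-isomorphic non-abelian upper composition factors, the fibers of a non-trivial word $w\in F_d$ have Hausdorff dimension at most $d-\epsilon(w)$. We give a short proof that assumes no earlier result on word maps. The algebraic geometry and the analysis of field automorphisms in the original proof are replaced by an elementary lemma on zero sets of matrix coefficients.

## 1. Introduction

An *upper composition factor* of a residually finite group $\Gamma$ is a composition factor of a finite quotient of $\Gamma$. For $S\subseteq\Gamma^d$ put
$$\operatorname{Hdim}(S)=\liminf_{\Delta}\frac{\log|S\Delta^d/\Delta^d|}{\log|\Gamma/\Delta|},$$
where $\Delta$ runs over the normal subgroups of finite index. If $\Gamma$ is profinite, only open subgroups and continuous quotients are considered.

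**Theorem 1** (Larsen–Shalev [LS2, Theorem 1.1]). *For every non-trivial $w\in F_d$ there is $\epsilon>0$, depending only on $w$, with the following property. If $\Gamma$ is residually finite and has infinitely many non-isomorphic non-abelian upper composition factors, then every fiber of $w\colon\Gamma^d\to\Gamma$ has Hausdorff dimension at most $d-\epsilon$.*

Throughout, $w=x_{i_1}^{e_1}\cdots x_{i_l}^{e_l}$ is a reduced word of length $l\ge1$, with $e_j=\pm1$, and $T$ is a non-abelian finite simple group. The heart of Theorem 1 is the following estimate, which is [LS2, Theorem 4.5].

**Proposition 2.** *There are $n_0,\eta>0$, depending only on $l$, with the following property. Let $|T|\ge n_0$, and let $x_1,\dots,x_d$ be independent, each uniform on a coset of $T$ in $\operatorname{Aut}T$. Then $\Pr[w(x)=g]\le|T|^{-\eta}$ for every $g\in\operatorname{Aut}T$.*

### Previous work

The case of trivial cosets was proved in [LS1]; see [BG] for a recent exposition. The only proof of the general case that I know is that of [LS2]. It has three components.

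1. Alternating groups and classical groups of large rank are covered by a theorem of Bors [B, Theorem 3.1.2], which extends the method of [LS1].
2. In bounded rank, a theorem of Nikolov [N, Corollary 8] shows that $w$ is not constant on the given cosets.
3. Sections 2–4 of [LS2] pass from "not constant" to "small fibers". They use degree estimates for morphisms, point counts based on Bézout's theorem, a separate count for Suzuki and Ree groups, the description of $\operatorname{Aut}T$, and gaps between powers of Frobenius.

### What is new

The contribution is a simpler proof, which replaces all three components.

* Component 3 is replaced by Lemma 3, a short induction valid in any finite group. Twisting a representation by a field automorphism can raise its *degree as a polynomial map* enormously, which is the main difficulty in [LS2]. But no automorphism changes its *dimension*, and Lemma 3 sees only dimension.
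* Component 2 is proved directly in Lemma 4, again using Lemma 3. As a result, all groups of bounded rank, including Suzuki and Ree groups, are treated at once, with no information about their automorphisms.
* Component 1 is replaced by a single lemma on permutation groups, Lemma 5.

I make no attempt to optimize $\epsilon$, and the value obtained is very small.

Several ideas are borrowed. Lemma 3 is a quantitative relative of Furstenberg's argument that stationary measures give no mass to proper subspaces [F]. The rank-one projections in Lemma 4 imitate the proximal elements of Tits [T]. Following trajectories of points, as in Lemma 5, is a standard method; see [LS1], [B], [EJ]. Section 5 is a shortened form of the reduction in [LS2, §5].

### Standard facts used

We use the classification of finite simple groups and the following facts, none of which concerns word maps.

**(F1) Lie type** [C, Chapters 1–3, especially Proposition 3.2.3]. With finitely many exceptions, a simple group $T$ of Lie type is a normal subgroup of index at most $r+1$ in $\mathbf G^F$. Here $\mathbf G$ is an adjoint simple algebraic group of rank $r$ over $K=\overline{\mathbb F}_p$, and $F$ is a Steinberg endomorphism. We call $r$ the rank of $T$. Let $\mathbf S$ be an $F$-stable maximal torus, with root system $\Phi$ and character lattice $\Lambda=\mathbb Z\Phi$.

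* $\mathbf G$ acts faithfully on its Lie algebra $L$, of dimension $D=r+|\Phi|$. The eigenvalues of $s\in\mathbf S$ are the $a(s)$ for $a\in\Phi$, together with $r$ copies of $1$. Every element of $\mathbf G$ has the same characteristic polynomial as some element of $\mathbf S$.
* $F$ acts on $\Lambda\otimes\mathbb R$ as a real number $q>1$ times an isometry, and $q\to\infty$ as $|T|\to\infty$ with $r$ bounded. The characters trivial on $\mathbf S^F$ are exactly those in $(F-1)\Lambda$.

**(F2) Minimal index** [LaS]. If $T$ has Lie type and rank $r$, its non-trivial complex representations have degree at least $|T|^{c}$, where $c=c(r)>0$. Hence its proper subgroups have index at least $|T|^c$.

**(F3) Classical groups** [KL, Chapter 2, especially Theorem 2.1.4]. Let $T$ be classical with natural module $V=\mathbb F_q^n$, where $n\ge9$. Then $T=N/Z(N)$, where $N$ is $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$. In the linear case let $G$ be $\Gamma\mathrm L(V)$ extended by the inverse-transpose map. Otherwise let $G$ be the group of semilinear similarities of the form.

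* $N\trianglelefteq G$, and conjugation gives a surjection $G\to\operatorname{Aut}T$ whose kernel consists of the scalars.
* When there is a form, $N$ has index at most $q^2$ in the isometry group, and $V$ has a totally singular subspace of dimension at least $n/2-1$. Every isometry between subspaces extends to $V$ (Witt's lemma).

**(F4) Orders.** Every $T$ is 2-generated [AG], so $|\operatorname{Aut}T|\le|T|^2$. For $c\ge6$, a subgroup of $S_k$ with no composition factor $A_i$, $i>c$, has order at most $c^{k-1}$ [BCP, Lemma 2.2].

## 2. Zero sets

**Lemma 3.** *Let $H$ be a finite group whose proper subgroups all have index at least $m$. Let $R$ be an $n$-dimensional space of functions from $H$ to a field, invariant under left translation. Then a non-zero $f\in R$ vanishes on a proportion at most $2m^{-1/2^n}$ of $H$.*

*Proof.* Let $\mu$ be the uniform probability measure on $H$. For a non-zero subspace $U\le R$, let $Z(U)$ be its set of common zeros. We show by induction on $k$ that $\mu(Z(U))\le2m^{-1/2^k}$ if $U$ has codimension at most $k$.

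If $U$ is invariant, as it is when $k=0$, then $Z(U)$ is a translation-invariant proper subset of $H$, so it is empty. Otherwise a random $h\in H$ satisfies $hU=U$ with probability at most $1/m$. For all other $h$, the space $U+hU$ has codimension at most $k-1$. Hence
$$\mu(Z(U))^2=\mathbb E_h\,\mu\big(Z(U)\cap hZ(U)\big)=\mathbb E_h\,\mu\big(Z(U+hU)\big)\le\frac1m+2m^{-1/2^{k-1}}\le4m^{-1/2^{k-1}}.$$
Take square roots. ∎

## 3. Groups of bounded rank

In this section $T$ has Lie type and rank $r\le100l$, with notation as in (F1). "Bounded" means bounded in terms of $l$, and $|T|$ is large in terms of $l$.

Call a function $T^d\to K$ *tame* if it is a polynomial of bounded degree in the matrix entries of boundedly many representations of $T^d$ of bounded dimension. The polynomials of at most that degree in those entries form a translation-invariant space of bounded dimension. A proper subgroup of $T^d$ meets some factor in a proper subgroup, so it has index at least $|T|^c$ by (F2). Lemma 3 therefore gives:

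> $(*)$ A tame function that is not identically zero vanishes with probability at most $|T|^{-\eta}$, where $\eta>0$ depends only on the bounds involved.

In Proposition 2, write $x_i=t_ig_i$ with $g_i$ fixed and $t=(t_1,\dots,t_d)$ uniform in $T^d$. Moving the $g_i$ to the right gives $w(x)=W(t)\,w(g_1,\dots,g_d)$, where
$$W(t)=\alpha_1(t_{i_1})^{e_1}\cdots\alpha_l(t_{i_l})^{e_l}$$
for some fixed $\alpha_j\in\operatorname{Aut}T$.

Each map $t\mapsto\alpha_j(t_{i_j})$ is a representation of $T^d$ on $L$, and the entries of its inverse are entries of the dual representation. So for every $u\in T$, the entries of the matrix $W(t)-u$ are tame. If $W$ is not constant, one of these entries is not identically zero, and $(*)$ gives $\Pr[W(t)=u]\le|T|^{-\eta}$. Thus Proposition 2 for these groups follows from the next lemma.

**Lemma 4.** *$W$ is not constant.*

*Proof.* Every $x\in T$ has eigenvalue $1$ on $L$ with multiplicity at least $r$. Call $x$ *generic* if it has $|\Phi|+1$ distinct eigenvalues, the largest possible number. In that case $x\ne1$, its eigenvalues other than $1$ are simple, and $x^{-1}$ and $x^p$ are generic. If a power of $x$ is generic, so is $x$. Finally, $x$ is generic exactly when $\delta(x)\neq0$, where $\delta$ is the tame function
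$$\delta(x)=\operatorname{disc}_z\frac{\det(z-x)}{(z-1)^{r-1}}.$$

Fix an embedding of groups $K^\times\hookrightarrow\mathbb R/\mathbb Z$, and let $\arg\lambda\in(-\frac12,\frac12]$ represent the image of $\lambda$. Put $C=2lD$ and $M=(C^{lD})!$. Both are bounded.

*Step 1: there is $x\in T$ with $x^M$ generic.* Let $e=|\mathbf G^F:T|$. Consider the boundedly many characters $Me(a-b)\in\Lambda$, where $a\ne b$ lie in $\Phi\cup\{0\}$. They are non-zero and of bounded length. Non-zero elements of $(F-1)\Lambda$ are at least $q-1$ times as long as the shortest non-zero vector of $\Lambda$. So by (F1), the orders of these characters on $\mathbf S^F$ tend to infinity with $|T|$. Their kernels therefore do not cover $\mathbf S^F$. Choose $s\in\mathbf S^F$ outside all the kernels, and put $x=s^e$.

*Step 2: there is $h\in T$ such that every $\alpha_j(h)$ is generic and diagonalizable, and all its eigenvalues satisfy $|\arg\lambda|<1/C$.* By Step 1, the tame function $x\mapsto\delta(x^M)$ is not identically zero. If $x$ is uniform in $T$, so is each $\alpha_j(x)$. By $(*)$ we can therefore choose $x$ with $\alpha_j(x)^M$ generic for all $j$. Replacing $x$ by a suitable power $x^{p^k}$, we may assume that its order is prime to $p$.

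The $\alpha_j(x)$ have at most $lD$ eigenvalues altogether. Dirichlet's simultaneous approximation theorem gives an integer $1\le\nu\le C^{lD}$ such that $|\arg\lambda^\nu|<1/C$ for all of them. Since $\nu$ divides $M$, the element $h=x^\nu$ has the required properties.

*Step 3: rank-one projections.* Since $T$ is not a $p$-group, the $KT$-module $L$ has a non-trivial composition factor $V$. Since $T$ is simple and non-abelian, it embeds in $\mathrm{SL}(V)$. From now on all elements act on $V$.

Put $A_j=\alpha_j(h)^{e_j}$. The arguments of its eigenvalues are not all zero. Their sum, with multiplicity, is an integer of absolute value less than $D/C$, so it is zero. Hence the eigenvalue $\lambda_j$ of largest argument has $\arg\lambda_j>0$. In particular it is simple, and its spectral projection $P_j$ has rank one.

*Step 4: a leading term.* Choose $a_1,b_1,\dots,a_d,b_d\in T$ independently and uniformly. Substituting $t_i=a_ih^nb_i$, for $n\in\mathbb Z$, gives
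$$W(t)=c_0A_1^nc_1A_2^n\cdots c_{l-1}A_l^nc_l,\tag{1}$$
where the $c_j\in T$ do not depend on $n$. For $0<j<l$ we have $c_j=\alpha_j(u)\alpha_{j+1}(v)$, where
$$u=\begin{cases}b_{i_j}&\text{if }e_j=1,\\ a_{i_j}^{-1}&\text{if }e_j=-1,\end{cases}\qquad v=\begin{cases}a_{i_{j+1}}&\text{if }e_{j+1}=1,\\ b_{i_{j+1}}^{-1}&\text{if }e_{j+1}=-1.\end{cases}$$
Because $w$ is reduced, $u$ and $v$ are independent. So each of these $c_j$ is uniform in $T$.

As $V$ is irreducible, the function $c\mapsto P_jcP_{j+1}$ is not identically zero on $T$. Its entries are tame. By $(*)$ and a union bound, we can fix the $a_i,b_i$ so that $P_jc_jP_{j+1}\ne0$ for all $0<j<l$. Since the $P_j$ have rank one, it follows that
$$c_0P_1c_1P_2\cdots c_{l-1}P_lc_l\ne0.\tag{2}$$

Now insert the spectral decomposition of each $A_j$ into (1). This expresses (1) as a combination, with matrix coefficients, of the characters $n\mapsto(\mu_1\cdots\mu_l)^n$ of $\mathbb Z$, where $\mu_j$ is an eigenvalue of $A_j$. Since $l/C\le\frac12$, we have $\arg(\mu_1\cdots\mu_l)=\sum_j\arg\mu_j$. So the product $\lambda_1\cdots\lambda_l$ differs from $1$ and arises only once. Its coefficient is (2). Distinct characters are linearly independent, so (1) is not constant in $n$. ∎

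## 4. Alternating groups and classical groups of large rank

Let a finite group $G$ act on a finite set $\Omega$, and let $N\trianglelefteq G$. Write $N_X$ for the pointwise stabilizer in $N$ of $X\subseteq\Omega$. Suppose that $X\mapsto\langle X\rangle$ is an inclusion-preserving operation on subsets of $\Omega$, with $X\subseteq\langle X\rangle$.

**Lemma 5.** *Let $m\ge1$ be an integer and let $A,B>0$. Suppose that whenever $|X|\le m(l+1)$:*

* *(a) $|\langle X\rangle|\le|\Omega|/(2l+2)$;*
* *(b) $|\langle X\rangle\setminus\langle X'\rangle|\le B$ for all $X'\subseteq X$ with $|X\setminus X'|\le l+1$;*
* *(c) the $N_X$-orbit of every point outside $\langle X\rangle$ has size at least $A$.*

*Let $x_1,\dots,x_d$ be independent, each uniform on a coset of $N$ in $G$, and let $g\in G$. Then the event $E$ that $w(x)\omega\in\langle\{g\omega\}\rangle$ for all $\omega\in\Omega$ has probability at most $(2lB/A)^m$.*

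*Proof.* Write $w=y_l\cdots y_1$, where each $y_j$ is a letter $x_i^{\pm1}$. A starting point $\omega_0$ determines a *path* $\omega_0,\dots,\omega_l$ by $\omega_j=y_j\omega_{j-1}$. Choose $m$ starting points in turn, uniformly and independently of each other and of $x$. For a given path, let $X$ be the set of points on the earlier paths. Call the path *good* if it avoids $\langle X\rangle$ and $\omega_l\in\langle\{g\omega_0\}\rangle$. We prove
$$2^{-m}\Pr[E]\le\Pr[\text{all }m\text{ paths are good}]\le(lB/A)^m.$$

For the first inequality, fix $x\in E$ and the earlier paths. Each $\omega_j$ is then uniform in $\Omega$. By (a), the current path is good with probability at least $\frac12$.

For the second, condition only on the earlier paths and on $\omega_0$. For $1\le j\le l$ put
$$Y_j=X\cup\{\omega_0,\dots,\omega_{j-2}\},\qquad X_j=Y_j\cup\{\omega_{j-1},g\omega_0\},$$
so that $Y_1=X$. If the path is good, there is a least $j\ge1$ with $\omega_j\in\langle X_j\rangle$, because $j=l$ has this property. This least $j$ satisfies
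$$\omega_{j-1}\notin\langle Y_j\rangle\quad\text{and}\quad\omega_j\in\langle X_j\rangle\setminus\langle X\rangle.\tag{3}$$
It suffices to show that, for each fixed $j$, (3) has probability at most $B/A$.

Condition further on $\omega_1,\dots,\omega_{j-1}$, and assume $\omega_{j-1}\notin\langle Y_j\rangle$. Each step revealed so far prescribes one value of one $x_i$. Together these steps prescribe $y_j$ on a subset $Y$ of $Y_j$. Indeed, the step from $\omega_{j-2}$ to $\omega_{j-1}$ does not prescribe $y_j\omega_{j-1}$, because the letter $y_{j-1}$ is not $y_j^{-1}$.

Thus $y_j$ is conditionally uniform on a left coset of $N_Y$, and $N_Y\ge N_{Y_j}$. By (c), $\omega_j$ is uniform on a set of at least $A$ points. By (b), at most $B$ of them satisfy (3). ∎

### Alternating groups

Let $T=A_n$ with $n\ge64l^4$. Take $N=T$, $G=\operatorname{Aut}T=S_n$, $\Omega=\{1,\dots,n\}$ and $\langle X\rangle=X$. The hypotheses of Lemma 5 hold with
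$$m=\lfloor n/(8l^2)\rfloor,\qquad A=n/2,\qquad B=2l.$$
Hence
$$\Pr[w(x)=g]\le(8l^2/n)^m\le n^{-m/2}\le n^{-n/(32l^2)}\le|T|^{-1/(32l^2)}.$$

### Classical groups

Let $T$ be classical with natural module $V=\mathbb F_q^n$, where $n\ge100l$. Take $N$ and $G$ from (F3). If there is a form, let $\Omega=V$ and let $\langle X\rangle$ be the linear span. In the linear case let $\Omega=V\sqcup V^*$, with the inverse-transpose map exchanging the two parts, and take spans separately in each part. Put
$$m=\lfloor n/(20l)\rfloor,\qquad A=q^{3n/10-5},\qquad B=2q^{n/10}.$$
If $|X|\le m(l+1)$, then $|X|\le n/10$ and $|\langle X\rangle|\le B$. This gives (a) and (b). To check (c), let $v\notin\langle X\rangle$.

*Linear case.* By symmetry we may assume $v\in V$. Choose $\varphi\in V^*$ vanishing on $X\cap V$, with $\varphi(v)=1$. At least $q^{9n/10-1}\ge A$ vectors $z$ are annihilated by $\varphi$ and by $X\cap V^*$. For each of them, the map $u\mapsto u+\varphi(u)z$ lies in $N_X$ and sends $v$ to $v+z$.

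*With a form.* Let $U=\langle X\cup\{v\}\rangle$, and let $Z$ be totally singular of dimension at least $n/2-1$. Choose a complement $Z'$ to $Z\cap U^\perp\cap U$ in $Z\cap U^\perp$. Then
$$\dim Z'\ge n/2-1-2\dim U\ge3n/10-3.$$
For $z\in Z'$, the linear map $U\to V$ that fixes $X$ and sends $v$ to $v+z$ is injective and preserves the form. By Witt's lemma it extends to an isometry of $V$. Since $N$ has index at most $q^2$ in the isometry group, the $N_X$-orbit of $v$ has size at least $|Z'|/q^2\ge A$.

Now lift $g$ to an element of $G$, and lift the $x_i$ to independent uniform elements of cosets of $N$. The equation $w(x)=g$ in $\operatorname{Aut}T$ says that the lifts of the two sides differ by a scalar, which implies the event $E$. Since $n\ge100l$, we have $4l\le q^{n/10-5}$. So Lemma 5 gives
$$\Pr[w(x)=g]\le\big(4l\,q^{5-n/5}\big)^m\le q^{-mn/10}\le q^{-n^2/(400l)}\le|T|^{-1/(400l)}.$$

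*Proof of Proposition 2.* By the classification, every sufficiently large $T$ is alternating of degree at least $64l^4$, classical of dimension at least $100l$, or of Lie type and rank at most $100l$. These cases were treated in this section and in Section 3. ∎

## 5. Proof of Theorem 1

Take $n_0$ and $\eta$ from Proposition 2, and put $\epsilon=\eta/(3l^2)$. Let $f\ge n_0$. By hypothesis, $\Gamma$ has a finite quotient with a non-abelian composition factor of order at least $f$. Let $G$ be such a quotient of least order.

**The structure of $G$.** Let $N$ be a minimal normal subgroup of $G$. By the choice of $G$, the non-abelian composition factors of $G/N$ have order less than $f$. Hence $N\cong T^k$ with $|T|\ge f$. The group $G/C_G(N)$ also has $T$ as a composition factor, so $C_G(N)=1$. Thus
$$T^k\le G\le\operatorname{Aut}(T^k)=\operatorname{Aut}(T)\wr S_k.$$
The image of $G$ in $S_k$ is a quotient of $G/N$, so it has no composition factor $A_i$ with $i>|T|$. By (F4),
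$$|G|\le|\operatorname{Aut}T|^k\,|T|^{k-1}\le|T|^{3k}.$$

**Fibers in $G$.** Let $x$ be uniform in $G^d$, and condition on the cosets $x_iN$. In the natural action of the wreath product on $\operatorname{Aut}(T)\times\{1,\dots,k\}$, we have
$$x_i(a,j)=(y_{i,j}\,a,\ \sigma_i(j)).$$
Here the $\sigma_i\in S_k$ are fixed, and the $y_{i,j}$ are independent and uniform on cosets of $T$. The first coordinate of $w(x)(1,j)$ is
$$w_j=y_{i_1,\tau_1(j)}^{e_1}\cdots y_{i_l,\tau_l(j)}^{e_l},$$
for permutations $\tau_1,\dots,\tau_l$ determined by the $\sigma_i$. Each $w_j$ is a reduced word of length $l$, since erasing the second subscripts gives back $w$.

Each variable occurs in at most $l$ of the words $w_j$. So each $w_j$ shares a variable with at most $l^2$ of them, itself included. Choosing greedily, we find at least $k/l^2$ words $w_j$ in pairwise disjoint sets of variables. The equation $w(x)=g$ prescribes the value of each. By independence and Proposition 2,
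$$\Pr[w(x)=g]\le|T|^{-\eta k/l^2}\le|G|^{-\epsilon}\qquad\text{for all }g\in G.\tag{4}$$
Averaging over the cosets removes the conditioning.

**Passing to the limit.** Let $S$ be a fiber of $w$ on $\Gamma^d$. Fix any normal subgroup $\Delta_0$ of finite index, and put $\Delta=\Delta_0\cap\ker(\Gamma\to G)$. The image of $S$ in $G^d$ lies in a single fiber, so (4) gives
$$\frac{\log|S\Delta^d/\Delta^d|}{\log|\Gamma/\Delta|}\le d-\epsilon\,\frac{\log|G|}{\log|\Gamma/\Delta|}.$$
Since $f\le|G|\le|\Gamma/\Delta|\le|\Gamma/\Delta_0|\,|G|$, the right side tends to $d-\epsilon$ as $f\to\infty$. Hence $\operatorname{Hdim}(S)\le d-\epsilon$. As $\Delta_0$ was arbitrary, this holds whether the lower limit is taken as the index tends to infinity or along the directed set of subgroups $\Delta$. ∎
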